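\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gen}{\langle\mathcal{P}\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Av}{Av}
\begin{document}

\title{Bounded gaps between products of primes from any dense set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every set $\cP$ of primes of positive relative density $\delta$, the products of two primes of $\cP$ have bounded gaps infinitely often. Nothing is assumed about $\cP$ in arithmetic progressions. We also find intervals of length $y$ containing $y^{\delta-\epsilon}$ integers composed of primes of $\cP$, and infinitely many consecutive pairs of such integers when $\cP$ contains all small primes.
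\end{abstract}
\maketitle

\section{Introduction}
Let $\cP$ be a set of primes, and let $\gen=\{n_1<n_2<\cdots\}$ be the set of positive integers with all prime factors in $\cP$. When $\cP$ is finite, a classical theorem of P\'olya gives
\begin{equation}
n_{i+1}-n_i\rightarrow\infty.\label{eq:Wintner}
\end{equation}
Wintner asked whether \eqref{eq:Wintner} can hold for an infinite set $\cP$ (see \cite{Erdos}). Tijdeman \cite{Tijdeman} proved that it can, and Kim and Stewart \cite{KimStewart} found sets with still larger gaps. The sets they construct are extremely thin. This leaves the question of whether a set satisfying \eqref{eq:Wintner} can contain a positive proportion of the primes.

If $\cP$ has relative density $\delta>0$, then Wirsing's theorem \cite{Wirsing} gives
\begin{equation}
\#\{n\le x:n\in\gen\}=\frac{x}{(\log x)^{1-\delta+o(1)}},
\end{equation}
so the average gap is unbounded when $\delta<1$. The distribution of such sets in short intervals has been studied by Harman and Matom\"aki \cite{HarmanMatomaki} and by Matom\"aki and Radziwi\l\l\ \cite{MR}, who reach almost all intervals whose length is a large multiple of the average gap. Less is known at bounded distances. Hildebrand's theorem \cite{Hildebrand} on consecutive integers in multiplicatively stable sets requires positive density in the integers. The correlation estimates of Tao and Ter\"av\"ainen \cite{TaoTeravainen} save a small power of $\log x$, whereas the pairs we seek should have density about $(\log x)^{2\delta-2}$.

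Bounded gaps are known if $\cP$ is well distributed in arithmetic progressions. Goldston, Graham, Pintz and Y\i ld\i r\i m \cite{GGPY} proved that products of two primes have bounded gaps, and Thorne \cite{Thorne} extended this to primes from a set of positive density satisfying a Siegel--Walfisz condition. The later work of Chung and Li \cite{ChungLi} and of Liu, Park and Song \cite{LPS} gives better bounds, again under equidistribution hypotheses. For sums of two squares, Maynard \cite{MaynardSquares} sifted out only the primes congruent to $3\pmod 4$, and so found $\gg k^{1/2}$ sums of two squares among $k$ linear functions.

We prove that density alone suffices. In particular, \eqref{eq:Wintner} fails for every set $\cP$ of positive relative density, and it fails already among the integers with two prime factors.

\section{Intervals with many products of primes}
Let $E_2(\cP)=\{q_1<q_2<\cdots\}$ be the set of products of two distinct primes of $\cP$. For comparison, we begin with a qualitative form of the earlier result.

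\begin{theorem}[Thorne \cite{Thorne}]\label{thm:Thorne}
Suppose that $\cP$ has $\delta x/\log x+O(x/(\log x)^2)$ elements up to $x$, where $\delta>0$. Suppose also that there is an integer $q^*\ge1$ such that for every $A>0$
\[\sum_{\substack{p\le x,\ p\in\cP\\ p\equiv a\ (\mathrm{mod}\ q)}}1=\frac{1}{\phi(q)}\sum_{p\le x,\ p\in\cP}1+O_A\Bigl(\frac{x}{(\log x)^A}\Bigr),\]
uniformly for $(q,aq^*)=1$. Then $\liminf_{n}(q_{n+m}-q_n)<\infty$ for every $m$.
\end{theorem}

Our goal is to remove the second hypothesis, and to weaken the first. We measure the size of $\cP$ by
\begin{equation}
\sigma(\cP)=\limsup_{x\rightarrow\infty}\sum_{\substack{x<p\le x^2\\ p\in\cP}}\frac1p,\qquad
\delta(\cP)=\limsup_{x\rightarrow\infty}\frac{1}{\log\log x}\sum_{\substack{p\le x\\ p\in\cP}}\frac1p.
\end{equation}
Then $\sigma(\cP)\ge\delta(\cP)\log 2$, and $\delta(\cP)$ is at least the lower relative density of $\cP$ in the primes.

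\begin{theorem}\label{thm:E2}
Let $\cP$ be any set of primes with $\sigma=\sigma(\cP)>0$, and let $m\ge1$.
\begin{enumerate}
\item For an absolute constant $C$ we have
\[\liminf_{n\rightarrow\infty}\,(q_{n+m}-q_n)\le\exp(Cm/\sigma^2).\]
\item There is a $K=K(m,\sigma)$ such that every set of $K$ integers contains distinct $h_0,\dots,h_m$ for which $n+h_0,\dots,n+h_m$ all lie in $E_2(\cP)$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

Two prime factors are necessary. By Brun's sieve, the primes $p$ with no other prime within $(\log p)^{1/2}$ have relative density $1$, and the gaps between them tend to infinity. Theorem \ref{thm:E2} applies, for example, to the set consisting of every hundredth prime, which is not known to be equidistributed even modulo $4$. It also applies to sets supported on an arbitrarily sparse sequence of ranges $(x_j,x_j^2]$.

If we do not restrict the number of prime factors, the clusters become polynomially large.

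\begin{theorem}\label{thm:Clusters}
Let $\cP$ be any set of primes with $\delta=\delta(\cP)>0$, let $0<\epsilon<\delta$, and let $y\ge y_0(\delta,\epsilon)$. Then there are arbitrarily large $n$ such that $[n,n+y]$ contains at least $y^{\delta-\epsilon}$ square-free elements of $\gen$.
\end{theorem}

For the primes congruent to $1\pmod4$, the exponent agrees up to $\epsilon$ with the one obtained for fixed $y$ in \cite{MaynardSquares}.

Finally, we can make the gap equal to $1$ if we allow a bounded cofactor.

\begin{theorem}\label{thm:Consecutive}
Let $\cP$ be any set of primes with $\sigma=\sigma(\cP)>0$. There are integers $1\le a<C(\sigma)$ and $2\le r\ll1/\sigma$ such that, for infinitely many $n$, each of
\[\frac{n}{a}\qquad\text{and}\qquad\frac{n+1}{a+1}\]
is a product of $r$ distinct primes of $\cP$. Here $C(\sigma)$ depends only on $\sigma$. In particular, if $\cP$ contains every prime up to $C(\sigma)$, then $\gen$ contains infinitely many pairs of consecutive integers.
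\end{theorem}

The last assertion needs some condition on small primes, since it is false if $2\notin\cP$. We do not know whether $2\in\cP$ is enough. Our method also says nothing about \eqref{eq:Wintner} when $\sigma(\cP)=0$.

\section{Overview}
Let $\cN$ be the set in which we seek clusters, and let $L_1,\dots,L_k$ be linear functions. As in \cite{GGPY}, it is enough to find weights $w_n\ge0$ for which the ratio
\begin{equation}
\Bigl(\sum_n\#\{i:L_i(n)\in\cN\}\frac{w_n}{n}\Bigr)\Big/\Bigl(\sum_n\frac{w_n}{n}\Bigr)\label{eq:Ratio}
\end{equation}
is large. The numerator is usually evaluated by a Bombieri--Vinogradov theorem for $\cN$, which must save a large power of $\log x$. This is where the Siegel--Walfisz condition enters, and for a general set $\cP$ no such theorem is true.

We instead regard $w_n$ as a function of $L_i(n)$ and expand it in Dirichlet characters. If the elements of $\cN$ have two prime factors in $(x,x^2]$, then each character $\chi$ is weighted by the square of
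\[\sum_{x<p\le x^2,\ p\in\cP}\frac{\chi(p)}{p}.\]
We know nothing about any one of these sums, but the large sieve for primes shows that their squares have a \emph{bounded} total. We therefore need only a small constant saving in each non-principal coefficient of $w_n$. A single large prime in the conductor provides this. Two prime variables are used in a similar way in \cite{GHS} and \cite{MR}; for another treatment of exceptional characters, see \cite{GranvilleShao}.

The characters whose conductors contain only small primes record a real bias of $\cP$, and we keep them in the main term. For Theorems \ref{thm:E2} and \ref{thm:Clusters} we place the $L_i(n)$ in residue classes which this bias favours. For Theorem \ref{thm:Consecutive} the classes are prescribed, and we vary the number of prime factors instead.

It remains to make \eqref{eq:Ratio} large. We can sift all $k$ functions up to $z=x^{1/(Bk)}$, where $B$ is a constant. The ratio is then comparable to the sum of the reciprocals of those elements of $\cN$ up to $x^{O(1)}$ which have no prime factor below $z$. If we retain the primes of $\cP$ between $z$ and $x$, this sum is about $k^\delta$. This is the gain in \cite{MaynardSquares}. For products of two primes in $(x,x^2]$ the sum is only about $\sigma^2$, and we gain a factor $\log k$ from the multidimensional weights of Maynard and Tao \cite{Maynard,Polymath}.

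Throughout, $p$ and $\ell$ denote primes. Implied constants are absolute unless indicated by a subscript.

\section{Sets of linear functions}
We will deduce all three theorems from one statement about linear functions, for which probabilistic language is convenient. Given a non-empty set $\cQ$ of primes in $(x,x^2]$, we put $\sigma_\cQ=\sum_{p\in\cQ}1/p$. A \emph{random prime of $\cQ$} is a random variable taking each value $p\in\cQ$ with probability $1/(\sigma_\cQ p)$.

\begin{lemma}\label{lem:LargeSieve}
Let $x$ be large, and let $P$ be a random prime of $\cQ\subseteq(x,x^2]$. Then
\[\sum_{q\le x^{1/4}}\ \sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ \chi\ \mathrm{primitive}}}|\E\chi(P)|^2\ll\frac1{\sigma_\cQ}.\]
\end{lemma}
\begin{proof}
We use the large sieve inequality of Bombieri and Davenport \cite[Th\'eor\`eme 8]{Bombieri}. It states that if $c_n$ is supported on integers in an interval of length $U$ which have no prime factor up to $Q$, then
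\[\sum_{q\le Q}\log\frac Qq\sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ \chi\ \mathrm{primitive}}}\Bigl|\sum_nc_n\chi(n)\Bigr|^2\ll(U+Q^2)\sum_n|c_n|^2.\]
Take $Q=x^{1/2}$, $U\ge x$, and $c_p=1/p$ for $p\in\cQ_U=\cQ\cap(U,2U]$. This gives
\[\sum_{q\le x^{1/4}}\ \sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ \chi\ \mathrm{primitive}}}\Bigl|\sum_{p\in\cQ_U}\frac{\chi(p)}{p}\Bigr|^2\ll\frac1{\log x}\sum_{p\in\cQ_U}\frac1p.\]
The set $\cQ$ is a disjoint union of $O(\log x)$ sets $\cQ_U$. By Cauchy--Schwarz, the left hand side with $\cQ$ in place of $\cQ_U$ is $O(\sigma_\cQ)$. We now divide by $\sigma_\cQ^2$.
\end{proof}

\begin{definition}
A set $\cL=\{L_1,\dots,L_k\}$ of distinct linear functions $L_i(n)=a_in+b_i$ is \emph{$D_0$-admissible} if, for each $i$, the coefficients $a_i,b_i$ are coprime positive integers and the primes dividing $a_i$ are exactly the primes up to $D_0$.
\end{definition}

We write $W=\prod_{\ell\le D_0}\ell$. For a random integer $N$ we put
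\begin{equation}
\rho_N(a,b)=\phi(a)\,\Prob\bigl(N\equiv b\ (\mathrm{mod}\ a)\bigr).
\end{equation}

\begin{theorem}\label{thm:Linear}
There are absolute constants $B\ge40$ and $C_0,c_0>0$ with the following property. Let $J\ge1$ be an integer, let $R\ge4$ and $\eta>0$, and let $\cL$ be a $D_0$-admissible set of $k$ linear functions, where
\[k\ge\max(2^{J+1},C_0/\eta),\qquad D_0\ge k^2.\]
Let $x$ be sufficiently large in terms of $\cL$, $R$ and $\eta$, and put
\[z=x^{1/(Bk)},\qquad Z=z^{2^{J+1}}.\]
Let $\cQ$ be a set of primes in $(x,x^2]$ with $\sigma_\cQ\ge\eta$. Let $N=MP_1P_2$, where the three factors are independent, $P_1,P_2$ are random primes of $\cQ$, and $M$ is a random positive integer with no prime factor up to $Z$. Suppose that $N\le x^R$ always, and that $s>0$ and $\cN\subseteq\mathbb{N}$ satisfy
\begin{enumerate}
\item $\Prob(N=v)\le1/(sv)$ for all $v\ge1$,
\item $\Prob(N\notin\cN)\le x^{-1/2}$,
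\item $\sum_{i=1}^k\rho_N(a_i,b_i)\ge k/2$.
\end{enumerate}
Then there is an integer $n>x$ such that $L_i(n)\in\cN$ for at least $c_0sJ/R$ indices $i$.
\end{theorem}

Note that $Z\le x^{1/B}$. For $N$ as in the theorem, $a\le x^{1/4}$ and $(a,b)=1$, Lemma \ref{lem:LargeSieve} gives
\begin{equation}
\rho_N(a,b)=\sum_{\xi\ (\mathrm{mod}\ a)}\overline{\xi}(b)\,\E\xi(N)\le\sum_{\xi\ (\mathrm{mod}\ a)}|\E\xi(P_1)|^2\ll\frac1\eta.\label{eq:Rho}
\end{equation}
This allows us to satisfy condition (3) inside a short interval.

\begin{lemma}\label{lem:Shifts}
Let $D_0=k^2$, let $x$ be large in terms of $k$, and let $N=MP_1P_2$ be as in Theorem \ref{thm:Linear}. There are positive integers $b_1<\dots<b_k$, coprime to $W$, such that
\[b_1\le W,\qquad b_k-b_1\ll\eta^{-1}k\log k,\qquad\rho_N(W,b_i)\ge1/2\quad(1\le i\le k).\]
\end{lemma}
\begin{proof}
Since $N$ is coprime to $W$, the mean of $\rho_N(W,b)$ over the reduced classes $b$ is $1$. By \eqref{eq:Rho}, there are $\gg\eta\phi(W)\gg\eta W/\log k$ reduced classes with $\rho_N(W,b)\ge1/2$. By averaging, some interval of length $O(\eta^{-1}k\log k)$ contains $k$ integers from these classes. We translate them by a multiple of $W$ so that $1\le b_1\le W$.
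\end{proof}

The functions $Wn+b_i$ depend on $x$, but for given $k$ and $\eta$ there are only finitely many possibilities. We may therefore apply Theorem \ref{thm:Linear} to them once $x$ is large in terms of $k$, $R$ and $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:E2}]
Put $\eta=\sigma/2$. There are arbitrarily large $x$ for which $\cQ=\cP\cap(x,x^2]$ has $\sigma_\cQ\ge\eta$. Take $M=1$, $R=4$ and $\cN=E_2(\cP)$. Condition (1) holds with $s=\eta^2/2$, and condition (2) holds because $\Prob(P_1=P_2)\le1/(\eta x)$. Let $J=\lceil C'm/\sigma^2\rceil$, $k=2^{J+1}$ and $D_0=k^2$, where the absolute constant $C'$ is so large that $c_0sJ/4\ge m+1$ and $k\ge C_0/\eta$.

For part (1), take $L_i(n)=Wn+b_i$ with $b_i$ from Lemma \ref{lem:Shifts}. Theorem \ref{thm:Linear} gives $m+1$ elements of $E_2(\cP)$, all larger than $x$, in an interval of length $O(\eta^{-1}k\log k)$. This length is at most $\exp(Cm/\sigma^2)$.

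For part (2), take $K=kW$. Among any $K$ integers there are $h_1',\dots,h_k'$ in a single class modulo $W$. Some reduced class $b$ has $\rho_N(W,b)\ge1$. Choose $v$, from a fixed range of $W$ consecutive large integers, so that all $v+h_i'$ are positive and lie in this class. We apply Theorem \ref{thm:Linear} with $L_i(n)=Wn+v+h_i'$. As $x\rightarrow\infty$, some set of $m+1$ indices occurs infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Clusters}]
Put $\delta'=\delta-\epsilon/2$, $\eta=\delta'\log2$, $k=\lfloor y/(\log y)^2\rfloor$, $D_0=k^2$ and $J=1$. Then $Z\le x^{1/k}$.

We first choose $x$. Let $x_j=2^{2^j}$, and let $u_j$ be the sum of $1/p$ over $\cP\cap(x_j,x_{j+1}]$. Since $\delta'<\delta(\cP)$, the partial sums of $\sum_{j\ge0}(u_j-\eta)$ are unbounded above, so they reach a new maximum at infinitely many indices $t$. For such a $t$ we have
\[u_{t-h}+\dots+u_t\ge(h+1)\eta\qquad(0\le h<t).\]
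Let $x=x_t$ with $t$ large, and put $\cQ=\cP\cap(x,x^2]$ and $\cP'=\cP\cap(x^{1/k},x]$. Taking $h=0$ and $h=\lfloor\log k/\log2\rfloor$, and using $u_t\le1$, we obtain
\[\sigma_\cQ\ge\eta,\qquad\sum_{p\in\cP'}\frac1p\ge\delta'\log k-1.\]

Give each square-free product $v$ of primes of $\cP'$ the weight $1/v$. The weighted mean of $\log v$ is $\sum_{p\in\cP'}(\log p)/(p+1)\le\log x+O(1)$. By Markov's inequality, the products $v\le x^3$ have total weight
\[\Lambda\ge\frac12\prod_{p\in\cP'}\Bigl(1+\frac1p\Bigr)\gg k^{\delta'}.\]
Let $M$ take each such value $v\le x^3$ with probability $1/(\Lambda v)$. Take $R=7$, and let $\cN$ be the set of square-free elements of $\gen$. The value of $N$ determines $M$ and $\{P_1,P_2\}$, so condition (1) holds with $s=\eta^2\Lambda/2$. Condition (2) holds as before. Lemma \ref{lem:Shifts} and Theorem \ref{thm:Linear} now give $\gg\delta^2k^{\delta'}$ elements of $\cN$, all larger than $x$, in an interval of length $O(\delta^{-1}k\log k)$. For $y\ge y_0(\delta,\epsilon)$ the length is at most $y$ and the number of elements is at least $y^{\delta-\epsilon}$.
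\end{proof}

\section{Consecutive integers}
For Theorem \ref{thm:Consecutive} we use Heath-Brown's sets \cite{HeathBrown} of positive integers $d_1<\dots<d_k$ satisfying
\begin{equation}
(d_j-d_i)\mid d_i\qquad(1\le i<j\le k).\label{eq:Special}
\end{equation}
These exist for every $k$: given such a set with product $d$, the integers $d,d+d_1,\dots,d+d_k$ form a larger one. Related linear functions are combined with the GPY sieve in \cite{GGPYII}. Here we are led to the residue class $1$, which products of two primes of $\cP$ might avoid. The next lemma overcomes this.

\begin{lemma}\label{lem:Fejer}
For $0<\eta\le1$ there is an integer $H\ll1/\eta$ with the following property. Let $x$ be large, let $\cQ\subseteq(x,x^2]$ have $\sigma_\cQ\ge\eta$, and let $N_r$ be a product of $r$ independent random primes of $\cQ$. Then for any positive integers $a_1,\dots,a_k\le x^{1/4}$ there is an $r$ with $2\le r\le H$ and
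\[\sum_{i=1}^k\rho_{N_r}(a_i,1)\ge\frac k2.\]
\end{lemma}
\begin{proof}
Let $\Phi(u)=\sum_{r=2}^H(1-r/H)u^r$. The Fej\'er kernel is non-negative, so $\Re\sum_{r=1}^H(1-r/H)u^r\ge-1/2$ for $|u|=1$, and hence for $|u|\le1$ by the minimum principle. Thus $\Re\Phi(u)\ge-3/2$ for $|u|\le1$. We also have $|\Phi(u)|\le2|u|^2$ for $|u|\le1/2$. Together these give
\[\Re\Phi(u)\ge-6|u|^2\qquad(|u|\le1).\]
Let $P$ be a random prime of $\cQ$. Separating the principal character and using Lemma \ref{lem:LargeSieve}, we find that
\[\sum_{r=2}^H\Bigl(1-\frac rH\Bigr)\rho_{N_r}(a_i,1)=\sum_{\xi\ (\mathrm{mod}\ a_i)}\Re\Phi\bigl(\E\xi(P)\bigr)\ge\Phi(1)-O(1/\eta).\]
Since $\Phi(1)\ge(H-3)/2$, this is at least $\Phi(1)/2$ when $H$ is a large multiple of $1/\eta$. We sum over $i$, and note that the non-negative coefficients $1-r/H$ add up to $\Phi(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Consecutive}]
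Put $\eta=\sigma/2$, take $H$ from Lemma \ref{lem:Fejer}, and put $R=2H$ and $s=\eta^H/H!$. Choose $J$ so large that $c_0sJ/R\ge2$ and $k=2^{J+1}\ge C_0/\eta$. Fix $d_1<\dots<d_k$ satisfying \eqref{eq:Special}, and let $D_0=\max(k^2,d_k)$. The functions $L_i(n)=Wd_in+1$ form a $D_0$-admissible set which depends only on $\sigma$.

Take a large $x$ for which $\cQ=\cP\cap(x,x^2]$ has $\sigma_\cQ\ge\eta$, and let $r$ be given by Lemma \ref{lem:Fejer} with $a_i=Wd_i$. We apply Theorem \ref{thm:Linear} to $N=N_r$, with $\cN$ the set of products of $r$ distinct primes of $\cP$. Condition (1) holds by our choice of $s$, and condition (2) holds because a prime is repeated with probability at most $H^2/(\eta x)$. We obtain $n>x$ and $i<j$ with $L_i(n),L_j(n)\in\cN$. The integer $a=d_i/(d_j-d_i)$ satisfies $a+1=d_j/(d_j-d_i)\le d_k$, and
\[(a+1)L_i(n)-aL_j(n)=1.\]
As $x\rightarrow\infty$, some triple $(r,i,j)$ occurs infinitely often. This gives the result with $C(\sigma)=d_k$.
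\end{proof}

\section{Setup for Theorem \ref{thm:Linear}}
From now on we use the notation of Theorem \ref{thm:Linear}, and $o(1)$ refers to $x\rightarrow\infty$ with $\cL$, $R$ and $\eta$ fixed. Put
\[D=x^{1/20},\qquad\Pi=\prod_{D_0<\ell\le Z}\ell,\]
so that $Z\le D^{1/2}$. For a function of $n$ with period $\Pi$, we write $\Av$ for its average over all $n$ modulo $\Pi$, and $\Av_i$ for its average over those $n$ with $(L_i(n),\Pi)=1$. In both averages the residues of $n$ modulo different primes are independent. Since $(a_i,\Pi)=1$, the map $n\mapsto L_i(n)$ permutes the classes modulo $\Pi$.

Our weights have one factor for the primes below $z$ and another for the primes in $[z,Z]$. Let $I(n)$ be $1$ if no $L_j(n)$ has a prime factor in $(D_0,z)$, and $0$ otherwise. For $\ell>D_0$ let $\nu(\ell)$ be the number of roots of $\prod_jL_j$ modulo $\ell$, so $1\le\nu(\ell)\le k$. Then
\begin{equation}
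V=\Av I=\prod_{D_0<\ell<z}\frac{\ell-\nu(\ell)}{\ell},\qquad
V^*=\Av_iI=\prod_{D_0<\ell<z}\frac{\ell-\nu(\ell)}{\ell-1}.\label{eq:V}
\end{equation}
We note that $V^*$ does not depend on $i$, and that $V^*\ge V\gg_k(\log x)^{-k}$.

\begin{lemma}\label{lem:Fundamental}
If $B$ is sufficiently large, there are functions $I^-\le I\le I^+$ of the form
\[I^\pm(n)=\sum_{\substack{d\le D\\ d\mid L_1(n)\cdots L_k(n)}}\lambda_d^\pm,\]
where $|\lambda_d^\pm|\le1$ and $d$ runs over square-free products of primes in $(D_0,z)$, such that
\[\Av I^+\le2V,\qquad\Av_i(I-I^-)\le V^*/k\quad(1\le i\le k).\]
\end{lemma}
\begin{proof}
We use the fundamental lemma in the form of \cite[Lemma 6.8]{Opera}. Let $\tau=\log D/\log z\ge9\kappa+1$. The lemma gives upper and lower bound sieve weights $\lambda_d^\pm$ of level $D$, bounded by $1$, with the following property. If $g$ is multiplicative, $0\le g(\ell)<1$, and
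\[\prod_{u\le\ell<v}(1-g(\ell))^{-1}\le A\Bigl(\frac{\log v}{\log u}\Bigr)^\kappa\qquad(2\le u<v\le z),\]
then $\sum_d\lambda_d^\pm g(d)$ equals $\prod_{\ell<z}(1-g(\ell))$ with relative error at most $e^{9\kappa-\tau}A^{10}$.

We take $g(\ell)=0$ for $\ell\le D_0$. For larger $\ell$ we take $g(\ell)=\nu(\ell)/\ell$ in the case of $\Av$, and $g(\ell)=(\nu(\ell)-1)/(\ell-1)$ in the case of $\Av_i$. In both cases $g(\ell)\le k/\ell$ and $\ell>k^2$, so $(1-g(\ell))^{-1}\le\exp(k/\ell+k^2/\ell^2)$. By Mertens' theorem the hypothesis holds with $\kappa=k$ and $A=e^{O(k)}$. Since $\tau=Bk/20$, the relative error is at most $e^{-k}$ when $B$ is large.
\end{proof}

For the second factor, we define for square-free $r$
\begin{equation}
\psi_r(u)=\prod_{\ell\mid r}\frac{1-\ell\,\mathbf{1}_{\ell\mid u}}{\ell-1}=\frac1{\phi(r)}\sum_{d\mid(r,u)}\mu(d)d.\label{eq:Psi}
\end{equation}
Each factor in the product has mean $0$ and mean square $1/(\ell-1)$. Hence the $\psi_r$ are orthogonal, and $\psi_r$ has mean square $1/\phi(r)$. If $(u,r)=1$ then $\psi_r(u)=1/\phi(r)$.

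For $1\le j\le J$, let $\mathcal{R}_j$ be the set of square-free integers in $(z^{2^j},z^{2^{j+1}}]$ with no prime factor below $z$. For $u\ge z^2$ there are $\asymp u/\log z$ integers up to $u$ with no prime factor below $z$. Those up to $x$ which are not square-free have reciprocal sum $O((\log x)/z)$. By partial summation,
\begin{equation}
m_j=\sum_{r\in\mathcal{R}_j}\frac1{\phi(r)}\gg2^j.\label{eq:Mj}
\end{equation}
Put $y_1=1$, put $y_r=1/(m_j\sqrt J)$ for $r\in\mathcal{R}_j$, and put $y_r=0$ otherwise. We define
\begin{equation}
F^*(u_1,\dots,u_k)=\sum_{r_1\cdots r_k\le D}\ \prod_{j=1}^ky_{r_j}\psi_{r_j}(u_j),\qquad F(n)=F^*(L_1(n),\dots,L_k(n)),
\end{equation}
and our weights are
\begin{equation}
w_n=I(n)F(n)^2,\qquad w_n^\pm=I^\pm(n)F(n)^2.
\end{equation}
Thus $w_n\ge0$ and $w_n^-\le w_n\le w_n^+$.

We will need to expand $F^2$. An integer $d\le x$ composed of primes in $[z,Z]$ has $O_k(1)$ prime factors, and $\sum\mu^2(d)/\phi(d)\ll_k1$ over such $d$. Since $y_r\ll1$, substituting \eqref{eq:Psi} and squaring gives
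\begin{equation}
F^*(u_1,\dots,u_k)^2=\sum_{\substack{d_1\cdots d_k\le D^2\\ d_j\mid u_j\ \forall j}}\lambda_{d_1,\dots,d_k},\qquad\lambda_{d_1,\dots,d_k}\ll_k1,\label{eq:Expand}
\end{equation}
where each $d_j$ is a square-free product of primes in $[z,Z]$.

It follows that $w_n^\pm$ is a linear combination of indicator functions of residue classes, with moduli which divide $\Pi$ and are at most $D^3$. The absolute values of the coefficients add up to $O_k(D^3(\log x)^{2k})$, which is at most $x^{1/4}$. Similarly, $w_n\le F(n)^2\le x^{1/4}$.

\section{Proof of Theorem \ref{thm:Linear}}
Let $G=\sum_ry_r^2/\phi(r)$, and let $T$ be the mean of $F^*(1,u_2,\dots,u_k)^2$ as $u_2,\dots,u_k$ run independently modulo $\Pi$.

\begin{lemma}\label{lem:F}
If $B$ is sufficiently large, then $G\ge1$ and
\[\Av F^2\le G^k+o(1),\qquad\Av_iF^2=T+o(1),\qquad T\gg JG^k.\]
\end{lemma}
\begin{proof}
We first show that the $L_j(n)$ may be replaced by independent variables $u_j$ modulo $\Pi$. The determinants $a_ib_j-a_jb_i$ with $i\ne j$ are non-zero, so for large $x$ no prime $\ell\ge z$ divides two of the $L_j(n)$. The terms of \eqref{eq:Expand} in which two of the $d_j$ share a prime therefore contribute nothing to $F(n)^2$. Their contribution to the mean over independent $u_j$ is $\ll_k\sum_{\ell\ge z}\ell^{-2}=o(1)$. For pairwise coprime $d_j$, the divisibility conditions have density $1/(d_1\cdots d_k)$ in both settings. By orthogonality,
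\[\Av F^2=\sum_{r_1\cdots r_k\le D}\ \prod_{j=1}^k\frac{y_{r_j}^2}{\phi(r_j)}+o(1)\le G^k+o(1).\]
For $\Av_i$ we make the same comparison with $u_i=1$. Only terms with $d_i=1$ remain, and for pairwise coprime $d_j$ the density under $\Av_i$ is
\[\frac1{\phi(d_1\cdots d_k)}=\frac{1+O_k(1/z)}{d_1\cdots d_k}.\]
Since $F^*$ is symmetric, this gives $\Av_iF^2=T+o(1)$.

We bound $T$ by a probabilistic argument, following \cite{Polymath}. From \eqref{eq:Mj} we have
\begin{gather*}
1\le G=1+\sum_{j=1}^J\frac1{m_jJ}\ll1,\qquad\sum_r\frac{y_r}{\phi(r)}=1+\sqrt J,\\
\sum_r\frac{y_r^2\log r}{\phi(r)}\le\sum_{j=1}^J\frac{2^{j+1}\log z}{m_jJ}\ll\log z.
\end{gather*}
Orthogonality gives
\[T=\sum_{r_2,\dots,r_k}\Bigl(\prod_{j=2}^k\frac{y_{r_j}^2}{\phi(r_j)}\Bigr)\Bigl(\sum_{r_1\le D/(r_2\cdots r_k)}\frac{y_{r_1}}{\phi(r_1)}\Bigr)^2.\]
If $r_2\cdots r_k\le D^{1/2}$, then the inner sum includes all $r_1\le Z$, and so equals $1+\sqrt J$. Choose $r_2,\dots,r_k$ independently, each taking the value $r$ with probability $y_r^2/(G\phi(r))$. The mean of $\log(r_2\cdots r_k)$ is $O(k\log z)=O((\log D)/B)$. For large $B$, Markov's inequality shows that $r_2\cdots r_k\le D^{1/2}$ with probability at least $1/2$. Hence $T\ge JG^{k-1}/2\gg JG^k$.
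\end{proof}

We now fix the absolute constant $B$ so that Lemmas \ref{lem:Fundamental} and \ref{lem:F} hold.

\begin{lemma}\label{lem:S1}
We have
\[\sum_{x<n\le x^R}\frac{w_n}{n}\ll RVG^k\log x.\]
\end{lemma}
\begin{proof}
We replace $w_n$ by $w_n^+$ and split it into residue classes. The sum of $1/n$ over the integers of $(x,x^R]$ in one class modulo $q$ is $(R-1)(\log x)/q+O(1/x)$. Our sum is therefore at most
\[(R-1)(\log x)(\Av I^+)(\Av F^2)+O(x^{-3/4}).\]
The result follows from Lemmas \ref{lem:Fundamental} and \ref{lem:F}, since $V\gg_k(\log x)^{-k}$.
\end{proof}

\begin{lemma}\label{lem:Coefficients}
For a Dirichlet character $\chi$ modulo $\Pi$, let
\[\widehat w_i(\chi)=\Av_i\bigl(w_n^-\,\overline\chi(L_i(n))\bigr).\]
If $\chi$ is principal then $\widehat w_i(\chi)=V^*T(1+O(1/k))$, and otherwise $\widehat w_i(\chi)\ll V^*T/k$. Moreover, $\widehat w_i(\chi)=0$ if the conductor of $\chi$ exceeds $D^3$.
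\end{lemma}
\begin{proof}
A function of $n$ with period $d\mid\Pi$ depends only on $L_i(n)$ modulo $d$, so its expansion involves only characters of conductor dividing $d$. This proves the last claim.

By Lemmas \ref{lem:Fundamental} and \ref{lem:F},
\[\Av_i|w_n-w_n^-|=\Av_i(I-I^-)\cdot\Av_iF^2\ll V^*T/k.\]
It therefore suffices to prove the other two claims with $w_n$ in place of $w_n^-$. For the principal character we have $\Av_iw_n=V^*(T+o(1))$, as required.

Now let $\chi=\prod_{\ell\mid\Pi}\chi_\ell$ be non-principal. Write $\chi=\chi'\chi''$, where $\chi'$ contains the components with $\ell<z$. Then
\begin{equation}
\Av_i\bigl(w_n\overline\chi(L_i(n))\bigr)=\Av_i\bigl(I(n)\overline{\chi'}(L_i(n))\bigr)\cdot\Av_i\bigl(F(n)^2\overline{\chi''}(L_i(n))\bigr).\label{eq:Factor}
\end{equation}
The two factors are trivially bounded by $V^*$ and $T+o(1)$. Fix a prime $\ell$ for which $\chi_\ell$ is non-principal.

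Suppose that $\ell<z$. The first factor in \eqref{eq:Factor} is a product over primes. At $\ell$ it involves the sum of $\overline{\chi_\ell}$ over all but $\nu(\ell)-1$ of the reduced classes. This sum has absolute value at most $k-1$, whereas the trivial bound is $\ell-\nu(\ell)>k^2-k$. So the first factor is at most $V^*/k$ in absolute value.

Suppose instead that $\ell\ge z$. We substitute \eqref{eq:Expand} into the second factor. A term with $\ell\nmid d_1\cdots d_k$ vanishes on averaging modulo $\ell$. The remaining terms contribute
\[\ll_k\sum_{\substack{d_1,\dots,d_k\\ \ell\mid d_1\cdots d_k}}\frac1{\phi(d_1)\cdots\phi(d_k)}\ll_k\frac1\ell=o(1),\]
which is at most $T/k$ for large $x$.
\end{proof}

\begin{lemma}\label{lem:S2}
For each $i$ we have
\[\sum_{x<n\le x^R}w_n^-\,\Prob(N=L_i(n))=\frac{V^*T}{\phi(a_i)}\Bigl(\rho_N(a_i,b_i)+O\Bigl(\frac1{\eta k}\Bigr)\Bigr).\]
\end{lemma}
\begin{proof}
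Every value of $N$ lies in $(x^2,x^R]$ and is coprime to $a_i\Pi$. Each value in the class $b_i$ modulo $a_i$ is therefore $L_i(n)$ for exactly one $n\in(x,x^R]$, and for this $n$ we have $w_n^-=\sum_\chi\widehat w_i(\chi)\chi(L_i(n))$. Detecting the class modulo $a_i$ by characters, we find that our sum is exactly
\begin{equation}
\frac1{\phi(a_i)}\sum_{\chi\ (\mathrm{mod}\ \Pi)}\widehat w_i(\chi)\sum_{\xi\ (\mathrm{mod}\ a_i)}\overline\xi(b_i)\,\E\bigl[(\xi\chi)(N)\bigr].\label{eq:Exact}
\end{equation}
By Lemma \ref{lem:Coefficients} and \eqref{eq:Rho}, the principal character $\chi$ contributes
\[\frac{V^*T}{\phi(a_i)}\Bigl(\rho_N(a_i,b_i)+O\Bigl(\frac1{\eta k}\Bigr)\Bigr).\]

For the other terms, independence gives $|\E[(\xi\chi)(N)]|\le|\E[(\xi\chi)(P_1)]|^2$. Since $(a_i,\Pi)=1$, the products $\xi\chi$ are distinct characters modulo $a_i\Pi$. They are induced by distinct primitive characters, with which they agree on $\cQ$. If $\widehat w_i(\chi)\ne0$, then the conductor of $\xi\chi$ is at most $a_iD^3\le x^{1/4}$. By Lemmas \ref{lem:Coefficients} and \ref{lem:LargeSieve}, the non-principal $\chi$ contribute to \eqref{eq:Exact}
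\[\ll\frac{V^*T}{k\phi(a_i)}\sum_{q\le x^{1/4}}\ \sum_{\substack{\chi^*\ (\mathrm{mod}\ q)\\ \chi^*\ \mathrm{primitive}}}|\E\chi^*(P_1)|^2\ll\frac{V^*T}{\eta k\phi(a_i)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Linear}]
Since $L_i(n)\ge a_in$, condition (1) gives $1/n\ge sa_i\Prob(N=L_i(n))$. Using condition (2) and the bounds $w_n^-\le w_n$ and $0\le w_n\le x^{1/4}$, we obtain
\begin{align*}
\sum_{\substack{x<n\le x^R\\ L_i(n)\in\cN}}\frac{w_n}{n}
&\ge sa_i\sum_{\substack{x<n\le x^R\\ L_i(n)\in\cN}}w_n\Prob(N=L_i(n))\\
&\ge sa_i\Bigl(\sum_{x<n\le x^R}w_n^-\,\Prob(N=L_i(n))-x^{-1/4}\Bigr).
\end{align*}
We apply Lemma \ref{lem:S2} and sum over $i$. The term $x^{-1/4}$ is negligible, since $V^*T\gg_k(\log x)^{-k}$, and we have $a_i/\phi(a_i)=W/\phi(W)$ for every $i$. If $C_0$ is sufficiently large, condition (3) and the bound $k\ge C_0/\eta$ give
\[\sum_{x<n\le x^R}\#\{i:L_i(n)\in\cN\}\frac{w_n}{n}\ge s\frac{W}{\phi(W)}V^*T\Bigl(\frac k2-O\Bigl(\frac1\eta\Bigr)\Bigr)\ge\frac{sk}{4}\frac{W}{\phi(W)}V^*T.\]
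By \eqref{eq:V} and Mertens' theorem,
\[\frac{W}{\phi(W)}V^*=V\prod_{\ell<z}\Bigl(1-\frac1\ell\Bigr)^{-1}\gg V\log z\gg\frac{V\log x}{k}.\]
Since $T\gg JG^k$ by Lemma \ref{lem:F}, we conclude that
\[\sum_{x<n\le x^R}\#\{i:L_i(n)\in\cN\}\frac{w_n}{n}\gg sJVG^k\log x.\]
Comparing this with Lemma \ref{lem:S1}, we see that some $n\in(x,x^R]$ has $L_i(n)\in\cN$ for $\gg sJ/R$ indices $i$.
\end{proof}

\end{document}
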